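# Critical nonlinearity and conductivity gap of higher dimensional holographic superconductors with nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $s$-wave holographic superconductors with logarithmic electrodynamics in $d\ge4$ spacetime dimensions. We work in the probe limit and make no expansion in the nonlinear parameter $b$. First, we prove that superconductivity occurs if and only if $b<b_*=8/[(d-1)^2+4m^2]$. The critical temperature decreases strictly with $b$ and vanishes at $b_*$ as $e^{-\pi/\kappa}$, where $\kappa^2=2/b-2/b_*$. Next, we prove that exactly one nodeless condensate exists at each $T<T_c$, and we determine its amplitude near $T_c$ and near $b_*$. Finally, we show that the conductivity gap becomes sharp as $b\to b_*$ and that $\omega_g/T_c$ diverges as $e^{(d-2)\pi/2\kappa}$. The prefactors of these scaling laws are expressed through linear equations that do not contain $b$. The proofs cover a class of theories with a maximal electric field, including Born–Infeld theory.

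## 1. Introduction

Strongly coupled superconductors lie outside the reach of BCS theory, and gauge/gravity duality supplies models in which they can be studied. In the simplest one, a charged scalar condenses outside an AdS black hole when the temperature is low enough [1, 2]. With a Maxwell gauge field, the conductivity of the condensed phase shows a gap $\omega_g\approx8T_c$ [3].

Many authors have replaced the Maxwell field by a nonlinear one. Born–Infeld, logarithmic and related theories have been treated numerically [4, 5], by matching methods [6, 7], and by the Sturm–Liouville method of Ref. [8] combined with an expansion or iteration in $b$ [7, 9, 10]. Recent work addresses competing orders [11]. The closest paper to ours is that of Sheykhi, Hashemi Asl and Dehyadegari [12], who examined the logarithmic theory for $d=4,5,6$ and $b\le0.3$. They found that $T_c$ falls with $b$, while the dimensionless condensate and $\omega_g/T_c$ rise. To our knowledge, it has not been determined where these trends lead.

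In this paper we show that they end in a quantum phase transition at a finite value $b_*$, which we find exactly in every dimension. We also derive the behavior of the critical temperature, the condensate and the gap near $b_*$. The main results are Eqs. (13), (24), (36), (43) and (44).

Several ingredients have antecedents. Berezinskii–Kosterlitz–Thouless (BKT) scaling from the violation of a Breitenlohner–Freedman (BF) bound is known in other systems [13, 14, 15]. For the Maxwell theory in AdS$_5$, Yu [16] proved that a nodeless condensate is the unique minimum of the free energy at fixed charge. Section 4.1 gives the homogeneous counterpart for nonlinear electrodynamics, together with an existence proof. The expansion about the zero mode is standard [17, 18], and the barrier picture of the conductivity comes from Ref. [19].

Section 2 sets up the field equations. Sections 3, 4 and 5 treat the critical temperature, the condensate and the conductivity. Section 6 contains closing remarks.

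## 2. HSC with a maximal electric field in higher dimensions

We set the AdS radius and the scalar charge to one. The background of the holographic superconductor (HSC) is

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\vec x^{\,2},\qquad f=r^2-\frac{r_+^{d-1}}{r^{d-3}},\qquad T=\frac{(d-1)r_+}{4\pi}.\tag{1}$$

With $\mathcal F=F_{ab}F^{ab}$, the matter Lagrangian is [12, 20]

$$\mathcal L_m=-\frac1b\ln\Big(1+\frac{b\mathcal F}{4}\Big)-|\nabla\psi-iA\psi|^2-m^2|\psi|^2.\tag{2}$$

We take $A=\phi(r)dt$ and a real $\psi(r)$. Let $E=\partial_r\phi$, let $\mathcal L(E)$ be the gauge part of (2), and let $D=d\mathcal L/dE$. Then

$$E(D)=E_*\,g(D/E_*),\qquad E_*=\sqrt{2/b},\qquad g(\xi)=\frac{2\xi}{1+\sqrt{1+4\xi^2}}.\tag{3}$$

We use only the following properties of $g$. It is smooth and odd, with $g'>0$ and $g'(0)=1$. For $\xi>0$ it is strictly concave and obeys $0<1-g\le C/\xi$. The Born–Infeld Lagrangian $(1-\sqrt{1+b\mathcal F/2})/b$ also qualifies, with $E_*=b^{-1/2}$ and $g=\xi/\sqrt{1+\xi^2}$.

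We assume that $m^2$ lies strictly above the BF bound and write

$$n=d-2,\qquad a=\frac{d-1}{2},\qquad \nu=\sqrt{a^2+m^2}>0,\qquad \Delta_+=a+\nu.\tag{4}$$

We measure $r$, $\phi$ and $\omega$ in units of $r_+$ and define

$$x=\ln r,\qquad u=r^a\psi,\qquad q=r^nD,\qquad h=1-e^{-2ax},\qquad w=e^{-2x}/h.$$

With primes on the fields denoting $d/dx$, the equations of motion become

$$\phi'=e^xE(qe^{-nx}),\qquad q'=2wu^2\phi,\tag{5}$$

$$(hu')'=Vu,\qquad V=\nu^2+a^2e^{-2ax}-W,\qquad W=w\phi^2.\tag{6}$$

The fields are regular at the horizon, where $\phi(0)=0$. At infinity we impose $\phi\simeq\mu-\rho/r^{d-3}$ with $\rho>0$ and $\psi\simeq\langle\mathcal O_+\rangle/r^{\Delta_+}$, in the original units. Thus

$$q(\infty)=Q\equiv\frac{(d-3)\rho}{r_+^n},\qquad \langle\mathcal O_+\rangle=r_+^{\Delta_+}\lim_{x\to\infty}e^{\nu x}u.\tag{7}$$

Since $|E|<E_*$ and $h\ge1-e^{-x}$, we always have

$$w|\phi|\le E_*e^{-x},\qquad W\le E_*^2(1-e^{-x}).\tag{8}$$

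**The gauge equation.** For a given $u\in L^2$, Eq. (5) is a Volterra equation for $q$. Because $0<dE/dD\le1$, two fluxes give potentials with $w|\phi-\tilde\phi|(x)\le\sup_{[0,x]}|q-\tilde q|$. Each $q(0)$ therefore determines a unique bounded solution, and $q(0)=0$ gives $q\equiv0$. The linearized equation has a nonnegative kernel, so $\partial q(\infty)/\partial q(0)\ge1$.

It follows that exactly one value $q(0)>0$ produces the charge $Q$. We call the resulting potential $\phi[u]$. By the implicit function theorem, $q$ and $W$ depend smoothly on $(Q,u)$ in the supremum norm. The flux is nondecreasing, and hence

$$0<\phi[u]\le\phi_N\equiv\int_0^xe^yE(Qe^{-ny})\,dy\qquad(x>0).\tag{9}$$

Here $\phi_N$ is the normal state, and the inequality is strict unless $u\equiv0$.

**The scalar equation.** Define

$$\|u\|^2=\int_0^\infty\big[hu'^2+(\nu^2+a^2e^{-2ax})u^2\big]dx,\qquad H_\phi[u]=\|u\|^2-\int_0^\infty Wu^2dx.\tag{10}$$

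Let $\mathcal H$ be the Hilbert space of functions of finite norm. A critical point of $H_\phi$ obeys $hu'=\int_0^xVu$, so it is regular at the horizon. It decays as $e^{-\nu x}$ because $W=O(e^{-2x})$. The critical points are thus exactly the solutions of (6) with our boundary conditions.

Since $W$ is bounded and vanishes at both ends, the form $\int Wu^2$ is compact on $\mathcal H$. Its largest eigenvalue,

$$\Lambda[\phi]=\max_{u\ne0}\frac{\int Wu^2dx}{\|u\|^2},\tag{11}$$

is simple and has a positive eigenfunction. All other eigenfunctions change sign, by orthogonality. Therefore (6) has a positive solution if and only if $\Lambda[\phi]=1$, and in that case $H_\phi\ge0$.

## 3. Critical temperature versus nonlinear parameter

### 3.1 The threshold

Let $\Lambda_N(Q)=\Lambda[\phi_N]$. By (9), this function is continuous, strictly increasing, and tends to zero with $Q$. Equation (8) gives $\Lambda_N<E_*^2/\nu^2$.

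For large $Q$ the field saturates, and $\phi_N\to E_*(e^x-1)$ on bounded intervals. Insert in (11) the function $\sin(\pi x/\ell)$ restricted to $[\ell,2\ell]$. Sending first $Q$ and then $\ell$ to infinity, we obtain

$$\lim_{Q\to\infty}\Lambda_N(Q)=E_*^2/\nu^2.\tag{12}$$

Hence $\Lambda_N(Q_c)=1$ has a solution exactly when $E_*>\nu$, and that solution is unique.

Suppose that the nonlinear system (5), (6) has a solution with $u\not\equiv0$, with or without nodes. Equation (9) gives $H_{\phi_N}[u]<H_\phi[u]=0$, so $\Lambda_N>1$. Conversely, Section 4.1 constructs a condensate whenever $\Lambda_N>1$. For the logarithmic theory, a superconducting phase therefore exists if and only if

$$\boxed{\,b<b_*=\frac{2}{\nu^2}=\frac{8}{(d-1)^2+4m^2}\,}\tag{13}$$

and it occupies precisely the range

$$T<T_c=\frac{d-1}{4\pi}\Big[\frac{(d-3)\rho}{Q_c}\Big]^{1/(d-2)}.\tag{14}$$

For Born–Infeld theory, $b_*=1/\nu^2$. Strict concavity of $g$ makes $E_*g(D/E_*)$ strictly increasing in $E_*$. Thus $\phi_N$ and $\Lambda_N$ decrease with $b$, and $T_c$ decreases strictly on the whole interval $0<b<b_*$.

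| $d$ | $m^2$ | $b_*$, logarithmic | $b_*$, Born–Infeld |
|---|---|---|---|
| 4 | $-2$ | 8 | 4 |
| 5 | $-3$ | 2 | 1 |
| 6 | $-4$ | 8/9 | 4/9 |

*Table 1. Exact thresholds for the three main cases of Ref. [12].*

Equation (13) also shows that the growth of $T_c/\rho^{1/(d-2)}$ with $d$ reported in Ref. [12] cannot persist for any $b>0$. At fixed $m^2$, or with the choice $m^2=-(d-2)$ made there, $b_*$ tends to zero at large $d$. With the latter choice and $b=0.3$, there is no superconducting phase for $d\ge9$.

### 3.2 Scaling near the threshold

We define $\kappa$ and $L$ by $\kappa^2=E_*^2-\nu^2$ and $Q=E_*e^{nL}$. In estimates for the limit $b\uparrow b_*$, the letters $C$ and $c$ denote positive constants independent of $b$, and $\simeq$ means that the ratio tends to one. The field is nearly saturated on most of the interval $0<x<L$, and each end of this interval is described by a linear problem.

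For the inner end, take $R\ge1$ and $\phi_R=\nu(e^x-R)_+$, where $(\cdot)_+$ is the positive part. With $\phi=\phi_R$, the potential $V$ is positive and $O(e^{-x})$. The horizon-regular solution of (6) is then positive and increasing, and we normalize it by

$$U_R(x)=x+c_H(R)+o(1)\qquad(x\to\infty).\tag{15}$$

The Wronskian of two such solutions gives

$$c_H(R_2)-c_H(R_1)=\int_0^\infty w(\phi_{R_2}^2-\phi_{R_1}^2)U_{R_1}U_{R_2}\,dx,\tag{16}$$

so $c_H$ is strictly decreasing.

For the outer end, put $y=x-L$ and consider

$$\frac{d^2B}{dy^2}=\nu^2(1-\Gamma^2)B,\qquad \Gamma(y)=\int_{-\infty}^ye^{z-y}g(e^{-nz})\,dz.\tag{17}$$

The coefficient $1-\Gamma^2$ is positive, and it is $O(e^{ny})$ as $y\to-\infty$. The decaying solution can therefore be normalized so that

$$B=-y+c_B+o(1)\quad(y\to-\infty),\qquad e^{\nu y}B\to B_\infty>0\quad(y\to+\infty).\tag{18}$$

We now match the two ends, in a form general enough to be reused in Section 4.2. Consider any family with $\kappa\to0$ and $L\to\infty$ for which (6) has a positive solution $u$. Suppose that $\phi$ obeys the first equation of (5), and that

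$$0\le q\le Q,\qquad Q-q\le CQe^{-x/2},\qquad \phi\to\phi_R\ \text{pointwise}.\tag{19}$$

We have $e^{-x}\phi=E_*\int_0^xe^{z-x}g(e^{n(L-z)}q/Q)\,dz$. The bounds $1-g\le C/\xi$ and $g\le\xi$ then give

$$|V+\kappa^2|\le C(e^{-x}+e^{x-L})\quad(x\le L),\qquad |V-\nu^2|\le Ce^{-2(x-L)}\quad(x\ge L).\tag{20}$$

The second estimate needs only $0\le q\le Q$. Dominated convergence also gives $V(L+y)\to\nu^2(1-\Gamma^2)$.

Let $u_H$ and $u_B$ be the multiples of $u$ with $u_H(0)=U_R(0)$ and $\lim_{x\to\infty}e^{\nu(x-L)}u_B=B_\infty$. Their Volterra equations show that $u_H\to U_R$ and $u_B(L+y)\to B(y)$, together with first derivatives, on bounded intervals of $x$ and $y$ respectively. On $1\le x\le L/2$, write

$$u_H=p_1\cos\kappa x+p_2\frac{\sin\kappa x}{\kappa},\qquad hu_H'=-\kappa p_1\sin\kappa x+p_2\cos\kappa x.\tag{21}$$

Equation (20) implies $|\mathbf p'|\le C(1+x)^2e^{-x}|\mathbf p|$. This bound is integrable uniformly in $\kappa$, so $\mathbf p(L/2)\to(c_H(R),1)$. The same argument in the variable $L-x$ applies to $u_B$. At $x=L/2$ we thus have

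$$\begin{aligned}(\kappa u_H,hu_H')&=(1+o(1))(\sin\theta_H,\cos\theta_H),&\theta_H&=\kappa[L/2+c_H(R)+o(1)],\\ (\kappa u_B,hu_B')&=(1+o(1))(\sin\theta_B,-\cos\theta_B),&\theta_B&=\kappa[L/2+c_B+o(1)].\end{aligned}\tag{22}$$

The two vectors are parallel, so $\theta_H+\theta_B$ is a positive multiple of $\pi$. Testing $H_\phi\ge0$ with a half sine wave on $[L/8,7L/8]$ gives $\kappa L\le4\pi/3+o(1)$. The multiple is therefore one, and

$$L=\frac\pi\kappa-c_H(R)-c_B+o(1),\qquad \lim_{x\to\infty}e^{\nu x}u_H\simeq B_\infty e^{\nu L}.\tag{23}$$

At $T=T_c$ we have $q\equiv Q_c$ and $W\le E_*^2g(e^{nL})^2$. The condition $\Lambda_N=1$ requires $g(e^{nL})>\nu/E_*$, so $L\to\infty$. Then (19) holds with $R=1$, and (23) gives

$$\boxed{\,T_c\simeq\frac{d-1}{4\pi}\,r_*\exp\Big(c_0-\frac\pi\kappa\Big)\,},\qquad r_*=\Big[\frac{(d-3)\rho}{\nu}\Big]^{1/(d-2)},\quad c_0=c_H(1)+c_B.\tag{24}$$

This is BKT scaling. Physically, the saturated field shifts $m^2$ to $m^2-E_*^2$, and the shifted mass reaches the BF bound of AdS$_d$ at $b=b_*$.

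## 4. Condensate and critical exponent

### 4.1 Existence, uniqueness and amplitude near $T_c$

The free energy at fixed charge is $F[u]=\sup_\phi I[u,\phi]$, where

$$I[u,\phi]=H_\phi[u]+\int_1^\infty\big[QE-r^n\mathcal L(E)\big]dr.\tag{25}$$

The supremum runs over $C^1$ potentials that vanish at the horizon and have $|E|<E_*$ and $E=O(r^{-n})$. The functional is concave in $\phi$ and stationary at $\phi[u]$, so the supremum is attained there.

Each $I[\,\cdot\,,\phi]$ is weakly lower semicontinuous on $\mathcal H$, and hence so is $F$. Moreover $F[u]\ge I[u,0]=\|u\|^2$. A minimizer $u$ therefore exists, and replacing it by $|u|$ makes it nonnegative. For $\chi\in\mathcal H$ and $\phi_\epsilon=\phi[u+\epsilon\chi]$,

$$0\le F[u+\epsilon\chi]-F[u]\le H_{\phi_\epsilon}[u+\epsilon\chi]-H_{\phi_\epsilon}[u].\tag{26}$$

Dividing by $|\epsilon|$ and letting $\epsilon\to0^\pm$ shows that $u$ solves (6). If $u$ were zero, dividing by $\epsilon^2$ would give $H_{\phi_N}\ge0$, which is false when $\Lambda_N>1$. A positive condensate thus exists at every $T<T_c$.

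Now let $(u_1,\phi_1)$ and $(u_2,\phi_2)$ be positive solutions with the same $Q$. Integrating $[(q_1-q_2)(\phi_1-\phi_2)]'$ and using $H_{\phi_i}[u_i]=0$, we find

$$0=\int(q_1-q_2)(\phi_1-\phi_2)'dx+\int w(u_1^2+u_2^2)(\phi_1-\phi_2)^2dx+H_{\phi_2}[u_1]+H_{\phi_1}[u_2].\tag{27}$$

The first term is nonnegative because $E(D)$ increases. The last two are nonnegative because $u_1,u_2>0$. Hence $\phi_1=\phi_2$, and (5) gives $u_1=u_2$.

Near $T_c$ we use the Crandall–Rabinowitz theorem [21]. It concerns a smooth equation $G(Q,u)=0$ with $G(Q,0)=0$. Suppose that $G_u(Q_c,0)$ is Fredholm of index zero, that its kernel is spanned by $u_c$, and that $G_{uQ}(Q_c,0)u_c$ is not in its range. Then the nearby nontrivial solutions form one smooth curve $u=\epsilon u_c+o(\epsilon)$.

We apply this to the weak form of (6) with $\phi=\phi[u]$. The first two hypotheses follow from Section 2, and the third from $\int u_c^2\,\partial_QW\,dx>0$. The equation is odd in $u$, so $\delta Q=Q-Q_c=O(\epsilon^2)$. The second eigenvalue of the problem (11) stays below one, so this curve consists of the nodeless solutions found above.

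Normalize $e^{\nu x}u_c\to1$ and define, at $Q=Q_c$,

$$k(x)=e^{(1-n)x}\frac{dE}{dD}(Q_ce^{-nx}),\qquad J(x)=2\int_x^\infty wu_c^2\phi_N\,dy.\tag{28}$$

To order $\epsilon^2$, Eq. (5) gives $\delta q=\delta Q-\epsilon^2J$ and $\delta\phi'=k\,\delta q$. The equations for $u$ and $u_c$ imply $\int\delta W\,uu_c\,dx=0$. After an integration by parts, this becomes $\int kJ\,\delta q\,dx=0$ at leading order. Using $Q=Q_c(T_c/T)^n$, we obtain, as $T\uparrow T_c$,

$$\langle\mathcal O_+\rangle\simeq\beta T_c^{\Delta_+}\Big(1-\frac T{T_c}\Big)^{1/2},\qquad \beta^2=\Big(\frac{4\pi}{d-1}\Big)^{2\Delta_+}nQ_c\,\frac{\int kJ\,dx}{\int kJ^2dx}.\tag{29}$$

The transition is therefore continuous, with exponent $1/2$, for every $b<b_*$.

The analytic treatment of Ref. [12] holds the horizon flux fixed. That amounts to setting $\delta q(0)=0$, which replaces the ratio of integrals in (29) by $1/J(0)$. Since $J(x)<J(0)$, this underestimates $\beta$ even when the exact zero mode is used. The analytic values in Ref. [12] do all lie below the numerical ones.

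### 4.2 The condensate near the threshold

We now fix $\tau=T/T_c\in(0,1)$ and let $b\uparrow b_*$. By Section 3.2, $L=\pi/\kappa-c_0-\ln\tau+o(1)$. Our task is to establish (19) for the nonlinear solution.

**Position of the maximum.** The function $\eta=hu'/u$ obeys $\eta(0)=0$ and $\eta'=V-\eta^2/h$, with $-\kappa^2\le V\le\nu^2+a^2$. These facts give

$$u'\le Cu,\qquad \big[\arctan(\eta/\kappa)\big]'\ge-\kappa/h.\tag{30}$$

By the second estimate in (20), there is a fixed $K$ with $V\ge\nu^2/2$ for $x\ge L+K$. There $\eta<0$, because $u$ decays. In fact $\eta(L+K)\le-c$, since otherwise the equation for $\eta$ would drive it through zero. Integrating (30) from a point $x\ge1$ to $L+K$, and using $L=\pi/\kappa+O(1)$, we obtain

$$\eta(x)\ge0\ \Rightarrow\ x\le L/2+C,\qquad\qquad \eta(x)\ge c\ \Rightarrow\ x\le C.\tag{31}$$

Let $u$ attain its maximum at $x_m$. Then $x_m\le L/2+C$. By (8), $V$ is positive on any fixed interval once $\kappa$ is small. Hence $u$ increases on such an interval, and $x_m\to\infty$.

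**The saturated region.** Let $x_0$ be the smaller of $x_m$ and the first point at which $q\ge Q^{2/3}$. On $(x_0,x_m]$ we have $D\ge cQ^{1/6}$. There $E\to\nu$ uniformly, and so $V\le Ce^{x_0-x}+o(1)$.

The inequality $\eta'\le V-\eta^2$ then gives $u'/u\le1/4$ on $[x_0+C,x_m]$. Beyond $x_m$ we have $u\le u(x_m)$. With (8) and (30), we conclude that for all $x\ge x_0$

$$u(x)\le Cu(x_0)e^{(x-x_0)/4},\qquad Q-q(x)\le Cu(x_0)^2e^{-x_0}e^{-(x-x_0)/2}.\tag{32}$$

**The screened region.** If $x_0>0$, then $q(x_0)\le Q^{2/3}$, and (32) forces $u(x_0)^2\ge cQe^{x_0}$. For $0<\delta\le\min(1,x_0)$, Eq. (30) gives $u\ge cu(x_0)$ on $[x_0-\delta,x_0]$. Integrating the second equation of (5) over this interval gives $Q^{2/3}\ge c\delta Qe^{-x_0}\phi(x_0-\delta)$. Since $e^{x_0}\le Ce^{L/2}\le CQ^{1/4}$,

$$\phi(x_0-\delta)\le CQ^{-1/12}/\delta.\tag{33}$$

The potential $\phi$ is increasing and $W\le E_*\phi$. Hence $W\to0$ uniformly on $[0,x_0-\delta]$.

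If $x_0\ge2$, we thus have $V\ge\nu^2/2$ on $[0,x_0-1]$. The identity $hu'=\int_0^xVu$ and (30) then give $\eta(x_0-1)\ge c$. By (31), $x_0$ is bounded.

**The limit.** Take a subsequence along which $e^{x_0}\to R$. The last two steps give $\phi\to\phi_R$. The charge on $[x_0+1,x_0+2]$ is at least $cu(x_0)^2$, so $u(x_0)^2\le CQ$. Equation (32) now yields both $u^2\le CQe^{x/2}$ and (19). Comparing (23) with the known value of $L$, we find

$$c_H(R)=c_H(1)+\ln\tau.\tag{34}$$

By (16), this fixes a unique $R=R(\tau)>1$, so the limit does not depend on the subsequence. In particular $x_0>0$ and $q(0)/Q\to0$. Dominated convergence in $Q-q(0)=2\int wu^2\phi\,dx$ gives, uniformly on bounded intervals,

$$\frac{u}{\sqrt Q}\to\alpha U_R,\qquad \alpha^{-2}=2\int_0^\infty w\phi_RU_R^2\,dx.\tag{35}$$

The second relation in (23) then gives

$$\boxed{\,\langle\mathcal O_+\rangle\simeq\alpha B_\infty\sqrt{\nu\tau}\;r_*^{\Delta_+}\exp\Big(\frac{c_0}2-\frac\pi{2\kappa}\Big)\,}.\tag{36}$$

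The condensate vanishes at $b_*$. The dimensionless ratio $\langle\mathcal O_+\rangle/T_c^{\Delta_+}$ nevertheless diverges, as $e^{(\Delta_+-1/2)\pi/\kappa}$.

Because $q$ increases, $\phi(x+\delta)\ge\delta\,E(D(x)e^{-n\delta})$. Equation (33) therefore implies that $D\to0$ uniformly on compact subsets of $1\le r<R$. The condensate expels the electric field from this shell, while $D\to\infty$ at every $r>R$.

## 5. Conductivity

We perturb the condensed phase by $\delta A_x=A(r)e^{-i\omega t}$. Let $s=\int_r^\infty dr/f$, which increases from the boundary to the horizon. With $Z=D/E\ge1$, the linearized equation is

$$(MA_s)_s=M(\Omega^2-\omega^2)A,\qquad M=r^{d-4}Z,\qquad \Omega^2=2f\psi^2/Z.\tag{37}$$

The ingoing solution behaves as $e^{i\omega s}$ at the horizon. The conductivity is the boundary value of $MA_s/(i\omega A)$, up to purely imaginary counterterms. Conservation of $\mathrm{Im}(M\bar AA_s)$ gives $\mathrm{Re}\,\sigma=M_h/|A(s{=}0)|^2$, where the subscript $h$ denotes the horizon value.

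Let $P$ be the real solution with $P\to0$ and $\Pi\equiv MP_s\to1$ at the boundary. Evaluating the constant Wronskian $M(AP_s-PA_s)$ at both ends, we find

$$\mathrm{Re}\,\sigma=1/\mathcal E_h,\qquad \mathcal E=\Pi^2/M+M\omega^2P^2.\tag{38}$$

We again fix $\tau$ and let $b\uparrow b_*$. Put $\omega=\sqrt Q\,\varpi$, with $\varpi$ in a compact subinterval of $(0,\infty)$. Inside the shell, Section 4.2 gives $Z\to1$ and $\Omega^2/Q\to v$. The limiting barrier and its tunneling integral are

$$v(r)=2\alpha^2r^{3-d}hU_R^2,\qquad S(\varpi)=\int_1^R\sqrt{(v-\varpi^2)_+}\;\frac{dr}{f}.\tag{39}$$

We follow $\ln\mathcal E$ inward from the boundary, with an accuracy of $o(\sqrt Q)$.

**Outside the shell.** For $r\ge Q$ we have $Z\simeq1$ and $|\Omega^2-\omega^2|s^2=O(1/Q)$. The Volterra equation for $P$ gives $\Pi\simeq1$ and $P\simeq s^{d-3}/(d-3)$. Thus $\ln\mathcal E=O(\ln Q)$ at $r=Q$. Further in, Eq. (37) implies

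$$|d\ln\mathcal E|\le|d\ln M|+\frac{2\psi^2}{Z\omega}|dr|.\tag{40}$$

The smoothness and concavity of $g$ give $0\le d\ln Z/dD\le C/(1+D)$. It follows that $|d\ln Z|\le C[\,|dq|/(1+q)+|dx|\,]$. Since $q$ is monotone, the total variation of $\ln M$ on $1\le r\le Q$ is $O(\ln Q)$.

We also know that $\psi^2\le CQr^{-5/2}$, and that $Z\to\infty$ for $r>R$. By dominated convergence, the region $R<r<Q$ changes $\ln\mathcal E$ by $o(\sqrt Q)$. Any interval of width $\delta$ in $r$ changes it by at most $C\delta\sqrt Q+O(\ln Q)$.

**Resonances.** At special frequencies $P$ can decay through the barrier. We control these by the standard device of averaging the Prüfer angle $\theta$, defined by $\tan\theta=P/\Pi$ and $\theta=0$ at the boundary. At a fixed radius $r_1\in(1,R)$,

$$\frac{\partial\theta}{\partial\omega^2}=\frac{\int_0^{s_1}MP^2ds}{P(s_1)^2+\Pi(s_1)^2}>0.\tag{41}$$

Moreover $\theta_s=M^{-1}\cos^2\theta+M(\omega^2-\Omega^2)\sin^2\theta$. Integrating from $r=Q$ gives $|\theta(s_1)|\le Q^C$. The integral of (41) over $\varpi$ is therefore at most $Q^C$.

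From any sequence $b\uparrow b_*$, choose a subsequence with $\sum1/Q<\infty$. Markov's inequality and the Borel–Cantelli lemma show that, for almost every $\varpi$ and every rational $r_1$, the ratio (41) is eventually at most $Q^{C+1}$. We fix such a $\varpi$.

**Inside the shell.** The function $v$ extends analytically through $r=R$ and vanishes at $r=1$. Hence $v=\varpi^2$ has finitely many roots. Remove $\delta$-neighborhoods of these roots and of both ends of the shell. On each remaining interval put

$$\gamma=|v-\varpi^2|^{1/2},\qquad X=\sqrt Q\,\gamma\,r^{(d-4)/2}P,\qquad Y=r^{(4-d)/2}\Pi,\qquad \varrho^2=X^2+Y^2.$$

The ratio $\mathcal E/\varrho^2$ is bounded above and below, and

$$X_s=\sqrt Q\,\gamma Y+o(\sqrt Q)\varrho,\qquad Y_s=\pm\sqrt Q\,\gamma X+o(\sqrt Q)\varrho,$$

where the sign is that of $v-\varpi^2$. For the minus sign, $\ln\varrho$ changes by $o(\sqrt Q)$. For the plus sign, the variable $\zeta=2XY/\varrho^2\in[-1,1]$ obeys

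$$(\ln\varrho^2)_s=2\sqrt Q\,\gamma\zeta+o(\sqrt Q),\qquad \zeta_s=2\sqrt Q\,\gamma(1-\zeta^2)+o(\sqrt Q).\tag{42}$$

Choose a rational $r_1$ inside such an interval, within $\delta$ of its outer end. Suppose that $\zeta<-1/2$ all the way from that end to $r_1$. Then $|X|\ge\varrho/4$ on this stretch, and $\ln\varrho$ falls at a rate of at least $c\sqrt Q$. The ratio (41) would be exponentially large in $\sqrt Q$, contrary to our choice of $\varpi$.

Thus $\zeta\ge-1/2$ at some point of the stretch. By (42), $\zeta$ then reaches $1-o(1)$ within a distance $o(1)$ and stays there. Across the rest of the interval, $\ln\mathcal E$ grows by $2\sqrt Q\int\gamma\,ds+o(\sqrt Q)$.

We add all contributions, let $Q\to\infty$, and then let $\delta\to0$. Every sequence has a subsequence that converges almost everywhere to the same limit, so

$$\boxed{\,\frac{1}{\sqrt Q}\ln\mathrm{Re}\,\sigma\big(\sqrt Q\,\varpi\big)\longrightarrow-2S(\varpi)\,}\tag{43}$$

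in Lebesgue measure on compact intervals of $\varpi>0$.

Let $\varpi_g(\tau)^2=\max_{[1,R]}v$. For $\varpi>\varpi_g$ there is no barrier, and (43) holds at every frequency with $S=0$. For $\varpi<\varpi_g$ we have $S>0$, and $\mathrm{Re}\,\sigma$ is exponentially small in $\sqrt Q$ outside a set whose measure tends to zero. That set accommodates narrow resonances such as those seen inside the gap in Ref. [12].

The gap, understood as the edge of this exponential suppression, is therefore sharply defined in the limit. In the original units it is $\omega_g\simeq r_+\sqrt Q\,\varpi_g$. With the value of $L$ from Section 4.2, we arrive at

$$\boxed{\,\frac{\omega_g}{T_c}\simeq\frac{4\pi\sqrt\nu}{d-1}\,\varpi_g(\tau)\,\tau^{(4-d)/2}\exp\Big[\frac{d-2}{2}\Big(\frac\pi\kappa-c_0\Big)\Big]\,}.\tag{44}$$

For $d=4$, the gap tends to the finite value $\varpi_g(\tau)\sqrt\rho$ while $T_c$ tends to zero.

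## 6. Closing remarks

We have followed the logarithmic holographic superconductor over the whole range of its nonlinear parameter. A condensate exists exactly when $b<b_*$ and $T<T_c$. The nodeless condensate is unique, minimizes the free energy, and appears continuously with exponent $1/2$. At $b_*$ the critical temperature and the condensate vanish with BKT scaling. The growth of $\omega_g/T_c$ observed at small $b$ in Ref. [12] ends in an exponential divergence, whose exponent is proportional to $d-2$.

These results concern static homogeneous backgrounds, the standard quantization, and masses strictly above the BF bound. The probe limit is taken before $b\to b_*$. At finite Newton constant, the charge deforms the geometry at sufficiently low temperature, and that regime needs a separate analysis.

The constants in (24), (36) and (44) are defined by the linear problems of Section 3.2, and we have not evaluated them numerically. The data of Ref. [12] have $\kappa>2$ and do not test the asymptotic laws. Whether $\omega_g/T_c$ is monotone at intermediate $b$ remains open.

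## References

[1] S. S. Gubser, Phys. Rev. D 78 (2008) 065034.

[2] S. A. Hartnoll, C. P. Herzog and G. T. Horowitz, Phys. Rev. Lett. 101 (2008) 031601.

[3] G. T. Horowitz and M. M. Roberts, Phys. Rev. D 78 (2008) 126008.

[4] J. Jing and S. Chen, Phys. Lett. B 686 (2010) 68.

[5] Z. Zhao, Q. Pan, S. Chen and J. Jing, Nucl. Phys. B 871 (2013) 98.

[6] S. Gangopadhyay, arXiv:1311.4416.

[7] S. I. Kruglov, arXiv:1810.12407.

[8] G. Siopsis and J. Therrien, arXiv:1003.4275.

[9] S. Gangopadhyay and D. Roychowdhury, JHEP 05 (2012) 002.

[10] C. Lai, Q. Pan, J. Jing and Y. Wang, Phys. Lett. B 749 (2015) 437.

[11] R.-Q. Chen, H. Zeng and Z.-Y. Nie, arXiv:2606.22459.

[12] A. Sheykhi, D. Hashemi Asl and A. Dehyadegari, Phys. Lett. B 781 (2018) 139, arXiv:1803.05724.

[13] D. B. Kaplan, J.-W. Lee, D. T. Son and M. A. Stephanov, Phys. Rev. D 80 (2009) 125005.

[14] K. Jensen, A. Karch, D. T. Son and E. G. Thompson, arXiv:1002.3159.

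[15] N. Iqbal, H. Liu, M. Mezei and Q. Si, arXiv:1003.0010.

[16] S. Yu, arXiv:2610.40371.

[17] C. P. Herzog, Phys. Rev. D 81 (2010) 126009.

[18] Y. Liu and H.-D. Lyu, arXiv:2610.05208.

[19] G. T. Horowitz and M. M. Roberts, JHEP 11 (2009) 015.

[20] H. H. Soleng, Phys. Rev. D 52 (1995) 6178.

[21] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. 8 (1971) 321.
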